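# Quasiminimality by monodromy: a short proof of Wilkie's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilkie proved that if definable holomorphic functions continue analytically along generic line segments, then the associated expansion of the complex field is quasiminimal. We give a short, self-contained proof of a stronger statement. Over a suitable subfield K = k + ik, with k ⊂ ℝ, every complex number is a holomorphic function of a single number u. Moving u along a segment that misses K then defines an automorphism of the whole structure. No back-and-forth argument, construction of generic lines, or o-minimality is needed.

## 1. Statements and background

Let 𝓡 be an expansion of the ordered field of real numbers, and identify ℂ with ℝ². Unless stated otherwise, *definable* means definable in 𝓡 without parameters. A *rational polydisc* is a product of open discs with centres in ℚ(i) and rational radii.

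Let 𝒟 be the set of definable holomorphic functions on open subsets of the spaces ℂⁿ, n ≥ 0. For n = 0 these are the definable complex numbers. For X ⊆ ℂ put

$$\operatorname{cl}(X)=\{F(a): F\in\mathcal D,\ a\in\operatorname{dom}F \text{ a tuple from } X\}.$$

This is Wilkie's operator LD. A tuple is *independent* if no coordinate lies in the closure of the other coordinates.

**Definition** [W24, Definition 1]. 𝓡 has the *analytic continuation property* (ACP) if the following holds. Let [p,q] ⊂ ℂⁿ be a line segment all of whose points are independent tuples, and let F ∈ 𝒟 be defined at p. Then some G ∈ 𝒟 is defined on all of [p,q] and satisfies G(p) = F(p).

Wilkie takes domains to be connected. This changes nothing, since a neighbourhood of a point or segment can be shrunk to a connected finite union of rational polydiscs.

Call M ⊆ ℂⁿ a *𝒟-analytic set* if M is closed and, near each of its points, is the common zero set of finitely many functions in 𝒟. Examples are the diagonal of ℂ² and the graphs of addition and multiplication. Let $\mathbb C_{\mathcal R}$ be the complex field expanded by all 𝒟-analytic sets. Wilkie's structure $\widetilde{\mathbb C}$ is a reduct of it: he uses only those sets whose local equations can be taken nonsingular.

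The main theorem of [W24] is the following.

**Theorem 1 (Wilkie).** *Let 𝓡 be o-minimal, in a countable language, and suppose that it has the ACP. Then every subset of ℂ defined in $\widetilde{\mathbb C}$ by an $L_{\infty,\omega}$-formula with countably many parameters is countable or cocountable.*

We prove a stronger result.

**Theorem A.** *Let 𝓡 be any expansion of the ordered real field with the ACP, and let X ⊆ ℝ. For all u, v ∈ ℂ ∖ cl(X), there is an automorphism of $\mathbb C_{\mathcal R}$ that fixes cl(X) pointwise and sends u to v.*

### Previous work

Theorem 1 is Wilkie's proposed route to Zilber's conjecture that (ℂ, +, ·, exp) is quasiminimal. Bays and Kirby [BK] derive that conjecture from a different hypothesis, exponential-algebraic closedness. Some hypothesis is needed in Theorem 1: even a single entire function of one variable can destroy quasiminimality, as Dembner [D] has shown. Our result, like Wilkie's, is conditional on the ACP.

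The only earlier proof of Theorem 1 that I know is Wilkie's. It has four stages.

1. Generic lines are constructed using Baire category, definable choice and o-minimal dimension.
2. A back-and-forth system is built from tuples joined by generic segments. Its extension step has two cases, one of which requires a new generic direction.
3. Karp's theorem gives the result for formulas without parameters.
4. Parameters are handled by applying that result to an expansion of 𝓡 by constants. This calls for the ACP in the expanded structure.

### What is new

We replace these stages by one application of Zorn's lemma and an explicit formula for an automorphism. The key idea is to take a maximal set of *real* numbers whose closure K omits u. Maximality makes all of ℂ depend on the single variable u, so there is nothing left to extend by back-and-forth. Reality makes K a product k × k in the plane, so horizontal and vertical segments provide all the paths we need. The parameters simply lie in K.

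The proof uses the ACP only for 𝓡 itself, and only along segments on which a single coordinate moves. For a countable language it gives a cocountable automorphism orbit over every countable set. This is the stronger property called *quasiminimality in the sense of automorphisms* in [K].

Several ingredients are Wilkie's. The operator cl, its exchange property and the use of Schwarz reflection come from [W08]; we reprove what we need. Transporting values along a segment, and the open-and-closed argument in Lemma 3, come from [W24]. The model for Lemma 3 is the classical monodromy of algebraic functions.

Section 2 contains the whole proof of Theorems A and 1, and quotes nothing from either paper. Section 3 adds a short proof of Wilkie's second theorem, a criterion for the ACP.

## 2. The proof

The class 𝒟 contains the rational functions over ℚ(i). It is closed under composition, partial differentiation and Schwarz reflection $F\mapsto\overline{F(\bar z)}$. Hence:

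- cl is a closure operator of finite character;
- each cl(X) is a subfield of ℂ containing i;
- if X ⊆ ℝ, then cl(X) is stable under complex conjugation.

We write cl(X, u) for cl(X ∪ {u}). Below, a denotes a finite tuple, possibly empty, and z is a single complex variable.

**Lemma 1.**

(a) *If F ∈ 𝒟, F(a,u) = 0 and u ∉ cl(a), then F(a,z) = 0 for all z near u.*

(b) (Exchange) *If w ∈ cl(X,u) ∖ cl(X), then u ∈ cl(X,w).*

*Proof.* (a) Otherwise F(a,·) has a zero of finite order m ≥ 1 at u. Then $H=\partial_z^{m-1}F$ satisfies $H(a,u)=0\ne\partial_zH(a,u)$. By the implicit function theorem, the zero set of H in a suitable rational polydisc about (a,u) is the graph of a holomorphic function h. This graph is definable, so u = h(a) ∈ cl(a), a contradiction.

(b) Write w = F(a,u) with F ∈ 𝒟 and a from X. Suppose u ∉ cl(X,w). Applying (a) to the function F(x,z) − y at (x,y,z) = (a,w,u), we get F(a,z) = w for all z near u. Taking z ∈ ℚ(i) gives w ∈ cl(X), a contradiction. ∎

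A *hyperplane* is a proper subfield K = cl(K) of ℂ such that cl(K,z) = ℂ for every z ∉ K.

**Lemma 2.** *If X ⊆ ℝ and u ∉ cl(X), there is a hyperplane K ⊇ X with u ∉ K that has the form K = k + ik, where k ⊊ ℝ.*

*Proof.* By finite character and Zorn's lemma, choose k maximal subject to X ⊆ k ⊆ ℝ and u ∉ cl(k). Put K = cl(k). Maximality gives K ∩ ℝ = k. Since K is a field containing i and stable under conjugation, K = k + ik. As u ∉ K, we have k ≠ ℝ.

If r ∈ ℝ ∖ k, then u ∈ cl(k,r) by maximality, so r ∈ cl(k,u) by exchange. Thus the field cl(K,u) contains ℝ and i, and equals ℂ. For any z ∉ K, exchange now gives u ∈ cl(K,z), so cl(K,z) = ℂ. ∎

**Lemma 3 (Monodromy).** *Assume the ACP. If a segment I = [u,v] ⊂ ℂ misses a hyperplane K, then some automorphism of $\mathbb C_{\mathcal R}$ fixes K pointwise and sends u to v.*

*Proof.* Let 𝒜 be the set of functions I → ℂ of the form z ↦ F(a,z), where F ∈ 𝒟, a is a tuple from K, and {a} × I ⊆ dom F. The automorphism will be

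$$\sigma\colon\ f(u)\longmapsto f(v)\qquad(f\in\mathcal A).$$

We need two facts.

*(i) Every c ∈ ℂ equals f(u) for some f ∈ 𝒜. By symmetry, the same holds at v.*

Since cl(K,u) = ℂ, we can write c = F(a,u) with F ∈ 𝒟 and a from K. Choose such an expression with a as short as possible. Then a is independent, since a dependent coordinate could be eliminated by substitution. Each z ∈ I lies outside K ⊇ cl(a), so (a,z) is independent by exchange. The ACP for the segment {a} × I gives G ∈ 𝒟 defined on that segment with G(a,u) = c. Take f = G(a,·).

*(ii) If f ∈ 𝒜ⁿ and M ⊆ ℂⁿ is 𝒟-analytic, then f(u) ∈ M if and only if f(v) ∈ M.*

The set T = {z ∈ I : f(z) ∈ M} is closed. Let z₀ ∈ T, and let H ∈ 𝒟 be one of the finitely many local equations of M at f(z₀). By composition, H(f(z)) has the form E(a,z) near z₀, with E ∈ 𝒟 and a from K. It vanishes at z₀ ∉ K, so it vanishes near z₀ by Lemma 1(a). Hence T is also open in I. Since I is connected, T is empty or all of I.

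By (ii) for the diagonal of ℂ², σ is well defined and injective. By (i), it is a bijection of ℂ. By (ii), σ and its inverse preserve every 𝒟-analytic set, including the graphs of the field operations, so σ is an automorphism. Finally, 𝒜 contains the constants from K and the identity function. So σ fixes K pointwise and σ(u) = v. ∎

**Proof of Theorem A.** Write z ∼ z′ if some automorphism of $\mathbb C_{\mathcal R}$ fixing cl(X) pointwise sends z to z′. This is an equivalence relation.

Let K = k + ik be a hyperplane containing X, as in Lemma 2. We claim that all points outside K are equivalent. Fix s ∈ ℝ ∖ k, and let x + iy ∉ K with x, y real. Then x ∉ k or y ∉ k, and the corresponding path below misses K:

$$x+iy\ \to\ x+is\ \to\ s+is\qquad\text{if }x\notin k,$$

$$x+iy\ \to\ s+iy\ \to\ s+is\qquad\text{if }y\notin k.$$

Lemma 3, applied to its two segments, gives x + iy ∼ s + is. This proves the claim.

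Given u, v ∉ cl(X), take such hyperplanes $K_u\not\ni u$ and $K_v\not\ni v$. A group is never the union of two proper subgroups, so some w lies outside both. Then u ∼ w ∼ v. ∎

**Proof of Theorem 1.** Let S be the set in question, and let X consist of the real and imaginary parts of its parameters. The set cl(X) contains the parameters, and it is countable because X and 𝒟 are. Every automorphism of $\mathbb C_{\mathcal R}$ fixing cl(X) pointwise preserves S. By Theorem A, either S ⊆ cl(X) or ℂ ∖ S ⊆ cl(X). ∎

## 3. Complement: Wilkie's criterion for the ACP

This section is not needed for the results above. It recasts Wilkie's proof of [W24, Theorem 2] as path lifting, with the same external input from [W08].

For each n ≥ 0, let ℋₙ be a countable ring of entire functions on ℂⁿ that contains the coordinate functions, with ℋₙ ⊆ ℋₙ₊₁. Assume that these rings are closed under partial differentiation, Schwarz reflection and permutation of variables. (The last condition is left implicit in [W24].) Let 𝓡(ℋ) be the ordered real field expanded by the restrictions of these functions to rational polydiscs.

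A point p ∈ ℂⁿ is *ℋ-generic* if there are no m ≥ 0 and b ∈ ℂᵐ for which (p,b) is a nonsingular zero of a map in $(\mathcal H_{n+m})^{m+1}$. For a map $f(x,w)\in(\mathcal H_{n+N})^N$, with $x\in\mathbb C^n$ and $w\in\mathbb C^N$, put $J_f=\det(\partial f/\partial w)$.

**Definition** [W24, Definition 4]. ℋ has the *weak analytic continuation property* (WACP) if the following holds. Suppose that λ(t) = p + t(q − p) is ℋ-generic for all t ∈ [0,1]. Let $f\in(\mathcal H_{n+N})^N$ and 0 < r ≤ 1, and let $\gamma\colon[0,r)\to\mathbb C^N$ be continuous with

$$f(\lambda(t),\gamma(t))=0\ne J_f(\lambda(t),\gamma(t))\qquad(0\le t<r).$$

Then ‖γ(t)‖ does not tend to infinity as t → r.

**Fact** ([W08, Theorem 1.10], in the form used in [W24]). *In 𝓡(ℋ), a tuple is independent if and only if it is ℋ-generic. If p ∈ ℂⁿ is independent and F ∈ 𝒟 is defined at p, then there are N ≥ 1, $f\in(\mathcal H_{n+N})^N$ and $b\in\mathbb C^N$ with $f(p,b)=0\ne J_f(p,b)$ and b₁ = F(p).*

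**Theorem 2 (Wilkie).** *If ℋ has the WACP, then 𝓡(ℋ) has the ACP.*

*Proof.* Let F and [p,q] be as in the ACP. We may assume p ≠ q. Put λ(t) = p + t(q − p), and take f and b from the Fact. As in [W24], add an unknown $w_{N+1}$ and the equation $w_{N+1}J_f=1$. The new Jacobian is $J_f^2$, so we may assume that $J_f$ vanishes nowhere on the closed set Z = f⁻¹(0). The projection π: Z → ℂⁿ is then a local biholomorphism. In particular, a lift of a path to Z is determined by its starting point.

*The path λ lifts to Z, starting at (p,b).* Let r > 0 be the supremum of the t ≤ 1 such that λ lifts on [0,t]. These lifts combine to a lift on [0,r). By the WACP, that lift converges along some sequence tⱼ → r to a point P ∈ Z above λ(r). Take a neighbourhood of P in Z that π maps homeomorphically onto a ball about λ(r). For large j, the lift at time tⱼ lies in this neighbourhood. The local inverse of π continues it from tⱼ up to and including r, and beyond r if r < 1. So r = 1, and λ lifts on [0,1].

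*The lift lies on the graph of a definable holomorphic map.* Its image L is compact, and π is injective on L. Then π is injective on a neighbourhood of L in Z. Otherwise there would be points Pⱼ ≠ Qⱼ with π(Pⱼ) = π(Qⱼ), both sequences converging to points of L. The two limits would coincide, contradicting local injectivity.

So L is contained in a finite union W of rational polydiscs such that π is injective on Z ∩ W. The set Z ∩ W is definable, and it is the graph of a holomorphic map on the open set π(Z ∩ W) ⊇ [p,q]. The first coordinate G of this map lies in 𝒟 and satisfies G(p) = b₁ = F(p). ∎

The graph of every function in ℋ is 𝒟-analytic. So Theorems A and 2 strengthen Wilkie's conclusion for entire functions, including the exponential case [W24, Theorem 3], as follows.

**Corollary.** *If ℋ has the WACP, then for every countable A ⊂ ℂ, the group of automorphisms of (ℂ, +, ·, ℋ) fixing A pointwise has a cocountable orbit. In particular, this structure is quasiminimal.*
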